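# A short proof of the Kang–Min separation theorems for Stokes flow with normal boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Min determined when a half-space Stokes flow driven by a localized influx separates from the wall. Their proof rests on a detailed study of confluent hypergeometric functions. We give a short, self-contained proof of their two separation theorems for normal boundary data, with slightly stronger conclusions. The wall derivative is a weighted Caputo half-derivative of the influx. We write the weight as an integral of the heat kernel and read off its properties from positivity and parabolic scaling.

## 1. Introduction

### Setting

Let $n\ge2$ and $\Sigma=\mathbb R^{n-1}$. Write points of the half-space as $(x,y)$ with $x\in\Sigma$ and $y>0$, and put $\partial_n=\partial_y$. Consider
$$\partial_tw-\Delta w+\nabla p=0,\qquad \operatorname{div}w=0,\qquad w|_{t=0}=0,\qquad w|_{y=0}=\psi(x)\phi(t)\mathbf e_n .$$
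As in [KM], $w$ is the solution given by Golovkin's formula [KLLT, §2.3]. That is, $w_i$ is the convolution in $(x,t)$ of $\psi\phi$ with
$$-2\delta_{in}\partial_n\Gamma+2\delta(t)\,\partial_iN+4\,\partial_y\int_0^y\!\!\int_\Sigma(\partial_n\Gamma)(z,\eta,t)\,(\partial_iN)(x-z,y-\eta)\,dz\,d\eta. \tag{1}$$
Here $\Gamma$ is the heat kernel of $\mathbb R^n$ and $N$ is the Newtonian kernel, with $\Delta N=\delta$.

We always assume (S) and (T1) below. We assume (T2) only where stated.

- **(S)** $\psi\in C_c^{2,\alpha}(\Sigma)$ for some $0<\alpha<1$. It is nonnegative, not identically zero, and supported in $\{|x|\le1\}$.
- **(T1)** $\phi\in C^{1,\beta}([0,\infty))$ for some $0<\beta<1$. It is nonnegative, $\phi(0)=0$, and $\phi=0$ on $[1,\infty)$.
- **(T2)** For some $t_1\in(0,1)$, $\phi'>0$ on $(0,t_1)$ and $\phi'<0$ on $(t_1,1)$.

We extend $\phi$ by zero to negative times, so that it is Lipschitz on $\mathbb R$.

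Let $|x|>1$. A time $t>0$ is a *separation time* of $w_i$ at $x$ if every neighborhood of $(x,0,t)$ meets both $\{w_i>0\}$ and $\{w_i<0\}$ in sets of positive measure.

For $j=0,1$ put
$$T_j(t)=\int_0^t\phi'(t-s)\,s^{j-1/2}\,ds .$$
Up to a constant, $T_0$ is the Caputo half-derivative of $\phi$. Under (T2), let $t_\infty$ be its first zero in $(t_1,1)$, which exists by Lemma 3(a).

### The theorem

Fix $1\le i\le n$. The following notation lets us treat all components together. The constant $R=R(n)$ is chosen in the proof.

| | $\ell$ | $k$ | $\kappa$ | $m(x)$ | $\sigma$ | $\Omega$ |
|---|---|---|---|---|---|---|
| $i<n$ | $1$ | $n-1$ | $n$ | $x_i\lvert x\rvert^{-n}$ | $\operatorname{sgn}x_i$ | $\{\lvert x_i\rvert>1\}$ |
| $i=n$ | $2$ | $n$ | $3n$ | $\lvert x\rvert^{-n}$ | $1$ | $\{\lvert x\rvert\ge1+R\}$ |

Set
$$V(x,t)=\partial_y^\ell w_i(x,0,t),\qquad 
\mu(h)=\begin{cases}|h|^{\beta+1/2},&\beta<1/2,\\ |h|\log(1/|h|),&\beta=1/2,\\ |h|,&\beta>1/2.\end{cases}$$

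**Theorem.** There is $R=R(n)$ for which the following hold.

**(A) Nonexistence.** Suppose that $0<t<1$, that $\phi$ is nondecreasing on $[0,t]$, and that $\phi(t)>0$. Then $t$ is not a separation time at $x$ if $i<n$ and $x\in\Omega$, or if $i=n$ and $|x|\ge1+R\sqrt t$. Also, if $i<n$ and $x\in\Omega$, there is no separation time in $[1,\infty)$.

**(B) Existence.** Under (T2), each $x\in\Omega$ has a separation time $t^*\in(t_1,1)$.

**(C) Vanishing rates.** For every such $t^*$ and $0<|h|\le t_1/2$,
$$|V(x,t^*+h)|\le C(|x|-1)^{-k}\mu(h),$$
with $C$ independent of $x$, $t^*$ and $h$. If $\beta>1/2$, then $\partial_tV(x,t^*)$ exists, and if it vanishes, $\mu(h)$ may be replaced by $|h|^{\beta+1/2}$. If $\beta<1/2$ and
$$\phi'(t^*+u)-\phi'(t^*)=-c_0\operatorname{sgn}(u)|u|^\beta+o(|u|^\beta)\qquad(u\to0), \tag{2}$$
then, with constants $C_\pm>0$ depending only on $n$ and $\beta$,
$$\lim_{h\to0^\pm}|h|^{-\beta-1/2}V(x,t^*+h)=\mp C_\pm c_0\,(m*\psi)(x).$$

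**(D) Uniqueness.** Assume (T2) and that $\phi$ is log-concave on $(0,1)$. Then each $x\in\Omega$ has exactly one separation time $t^*(x)$ in $(0,1]$, and $t_1<t^*(x)<t_\infty$. The function $\sigma V(x,\cdot)$ is positive on $(0,t^*(x))$ and negative on $(t^*(x),1]$. If $i<n$, it is also negative on $(1,\infty)$.

**(E) Monotonicity and asymptotics.** Under the hypotheses of (D), let $\omega$ be a unit vector with $m(\omega)\ne0$. Then $r\mapsto t^*(r\omega)$ is strictly increasing for $r\ge r_0(n,|m(\omega)|)$, and $t_\infty-t^*(r\omega)=O(r^{-2})$. If $\beta>1/2$, then $T_0'(t_\infty)<0$ and
$$t^*(r\omega)=t_\infty+\frac{\kappa\,T_1(t_\infty)}{T_0'(t_\infty)}\,r^{-2}+O(r^{-1-2\beta}).$$
For $i=n$, these statements are uniform in $\omega$.

**(F) The late separation time.** Let $i=n$, $\phi\not\equiv0$ and $x\in\Omega$. Then $V(x,\cdot)$ has exactly one zero $\tilde t(x)$ in $(1,\infty)$. It is a separation time, with $V<0$ on $(1,\tilde t)$ and $V>0$ on $(\tilde t,\infty)$. For small $h$,
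$$|V(x,\tilde t+h)|\asymp\|\psi\|_1\|\phi\|_1\,|x|^{-n-5}|h|,$$
with constants depending only on $n$. The time $\tilde t$ increases strictly along every ray in $\Omega$, and $\tilde t(x)=\tau_0|x|^2+O(|x|)$ for some $\tau_0=\tau_0(n)>0$.

### Previous work and what is new

Chang, Kang and Min [CKM] exhibited flow reversal for localized boundary data. Chang and Kang [CK] derived a formula for the wall shear and related separation far from the source to the sign of $T_0$. They proved uniqueness and monotonicity there under further hypotheses on $\phi$.

The strongest known results are the first two main theorems of Kang and Min [KM, Theorems 1.6 and 1.7]. The case $i<n$ above contains all of the first, and the case $i=n$ contains all of the second. Their other six theorems, on tangential data and on the pressure, are not treated here.

The new contribution is the proof. In [KM] the kernels are evaluated as confluent hypergeometric functions. The argument then needs:

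- Hölder estimates for the Stokes system and for heat potentials;
- asymptotic expansions of these functions, and counting and interlacing of their zeros;
- inequalities for their logarithmic derivatives, proved through a Riccati equation and polynomial positivity computations;
- two covariance estimates, one for each kind of velocity component.

We use none of these. The only input is the definition (1) of the solution. The key is formula (7) below, which we never evaluate for $s>0$.

The proof also gives three small improvements.

1. Monotonicity in (E) holds for every $\beta\in(0,1)$ and for log-concave $\phi$. In [KM] it requires $\beta>1/2$ and strict log-concavity.
2. For $i<n$, (E) holds on every ray with $\omega_i\ne0$, rather than only on the $x_i$-axis.
3. In (C), the factor $(|x|-1)^{-k}$ replaces the larger $|x|^2(|x|-1)^{-k-2}$.

We retain four elementary ideas from [KM] and prove each where it is used. They are the monotonicity of $\phi(t-s)/\phi(t)$, splitting integrals at $t_1$, the analyticity and connectedness argument for (B), and trapping the late zero between two parabolas.

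## 2. The wall formula

Let $G(x,s)=(4\pi s)^{-(n-1)/2}e^{-|x|^2/4s}$. Let $H_s$ and $P_y$ be the heat and Poisson semigroups on $\Sigma$, and let $D=(-\Delta_x)^{1/2}$. We use the classical subordination identities (see [S])
$$\frac1\rho=\frac1{\sqrt\pi}\int_0^\infty e^{-\tau\rho^2}\frac{d\tau}{\sqrt\tau},\qquad 
\rho=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-s\rho^2})\frac{ds}{s^{3/2}}\qquad(\rho>0). \tag{3}$$

Put $L=-\partial_i$ if $i<n$, and $L=\Delta_x$ if $i=n$. Let $f=D^{-1}L\psi\in L^2(\Sigma)$. Since $\|H_\tau L\psi\|_\infty\le C(1+\tau)^{-n/2}$, the first identity in (3) shows that $f\in C_0(\Sigma)$ and
$$H_sf=\frac1{\sqrt\pi}\int_s^\infty\frac{H_\tau L\psi}{\sqrt{\tau-s}}\,d\tau\qquad(s\ge0). \tag{4}$$

**Lemma 1.** The derivative $V$ exists and is continuous. Locally uniformly in $|x|>1$ and $t>0$,
$$w_i(x,y,t)=\frac{y^\ell}{\ell!}\bigl(V(x,t)+o(1)\bigr)\qquad(y\to0). \tag{5}$$
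For $|x|>1$,
$$V(x,t)=\frac1{2\sqrt\pi}\int_0^\infty\frac{\phi(t)-\phi(t-s)}{s^{3/2}}\,H_sf(x)\,ds=\int_0^t\phi'(t-s)\frac{W(x,s)}{\sqrt s}\,ds, \tag{6}$$
where
$$W(\cdot,s)=E(\cdot,s)*\psi,\qquad E(x,s)=\frac1\pi\int_s^\infty\frac{\sqrt{\tau-s}}{\tau}\,LG(x,\tau)\,d\tau. \tag{7}$$

*Proof.* **Step 1: factor the solution.** This step is in the spirit of Ukai [U]. Take Fourier transforms in $x$, and put $\rho=|\xi|$.

The transform of $2\partial_iN$ is $\nu_ie^{-y\rho}$, where $\nu_i=-\mathrm i\xi_i/\rho$ for $i<n$ and $\nu_n=1$. The transform of $-2\partial_n\Gamma$ is $\gamma(y,s)e^{-s\rho^2}$, where
$$\gamma(y,s)=\frac{y\,e^{-y^2/4s}}{2\sqrt\pi\,s^{3/2}},\qquad\int_0^\infty\gamma(y,s)\,ds=1 .$$
Fix $t$ and let $u(y)=\int_0^\infty\gamma(y,s)e^{-s\rho^2}\phi(t-s)\,ds$, so that $u(0^+)=\phi(t)$. Then (1) reads $\hat w_i=(\delta_{in}u+\nu_iv)\hat\psi$, where
$$v(y)=e^{-y\rho}\phi(t)-\partial_y\int_0^ye^{-(y-\eta)\rho}u(\eta)\,d\eta=-\int_0^ye^{-(y-\eta)\rho}u'(\eta)\,d\eta .$$
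In particular, $(u+v)'=-\rho v$. Now $\hat f=\nu_i\hat\psi$ if $i<n$, and $\hat f=-\rho\hat\psi$ if $i=n$. Defining $Z$ by $\hat Z=v\hat f$, we obtain
$$w_i=Z\quad\text{if } i<n,\qquad w_n=\psi\phi+\int_0^yZ\,d\eta\quad\text{if } i=n. \tag{8}$$
Since $\int_0^\infty\partial_\eta\gamma\,ds=0$, in both cases
$$Z=\int_0^yP_{y-\eta}\,Q(\eta,t)\,d\eta,\qquad 
Q(\eta,t)=\int_0^\infty\partial_\eta\gamma(\eta,s)\bigl[\phi(t)f-\phi(t-s)H_sf\bigr]ds. \tag{9}$$

**Step 2: pass to the wall.** Write $a_+^{-1/2}$ for $a^{-1/2}$ if $a>0$, and for $0$ otherwise. The function $b_s(\tau)=(\tau-s)_+^{-1/2}-\tau^{-1/2}$ has integral zero over $(0,\infty)$. Also $\|H_\tau L\psi-L\psi\|_\infty\le C\tau^{\alpha/2}$, because $L\psi\in C_c^\alpha$. So (4) gives
$$\|H_sf-f\|_\infty\le C\int_0^\infty|b_s(\tau)|\,\tau^{\alpha/2}d\tau=C's^{(1+\alpha)/2}.$$
The bracket in (9) therefore has supremum norm at most $C\min\{1,s^{(1+\alpha)/2}\}$, while $|\partial_\eta\gamma|\le Cs^{-3/2}$. By dominated convergence, $Q$ is a continuous $C_0(\Sigma)$-valued function of $(\eta,t)$ up to $\eta=0$.

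The semigroup $P_y$ is contractive and strongly continuous on $C_0(\Sigma)$. Hence $Z/y\to Q(0,t)$ as $y\to0$, uniformly in $x$ and locally uniformly in $t$. With (8), this proves (5) and
$$V(\cdot,t)=Q(0,t)=\frac1{2\sqrt\pi}\int_0^\infty\bigl[\phi(t)f-\phi(t-s)H_sf\bigr]\frac{ds}{s^{3/2}}. \tag{10}$$

**Step 3: remove the local term.** Write the bracket in (10) as
$$\phi(t)(f-H_sf)+(\phi(t)-\phi(t-s))H_sf .$$
By (3), the first part contributes $\phi(t)Df=\phi(t)L\psi$, which vanishes for $|x|>1$. This is the first formula in (6).

Next, $\int_s^\tau a^{-3/2}(\tau-a)^{-1/2}da=2\sqrt{\tau-s}/(\tau\sqrt s)$. So (4) and Fubini's theorem give
$$\frac1{2\sqrt\pi}\int_s^\infty H_af(x)\,\frac{da}{a^{3/2}}=\frac{W(x,s)}{\sqrt s}.$$
An integration by parts gives the second formula in (6). ∎

Formula (10) says that $V=(\partial_t-\Delta_x)^{1/2}(\phi f)$, in the semigroup form of [ST]. For $i<n$ it is the wall shear formula of [CK, Lemma 3.1].

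By (5) and the continuity of $V$, we have the following test.

**Criterion.** If $V(x,t)\ne0$, then $t$ is not a separation time at $x$. If $V$ takes both signs in every neighborhood of $(x,t)$, then it is one.

## 3. The weight

**Lemma 2.** The function $W$ is smooth on $\{|x|>1\}\times[0,\infty)$ and has the following properties there.

**(a)** $W(x,0)=c_n(m*\psi)(x)$ with $c_n>0$, and $|\partial_s^jW|\le C(|x|-1)^{-k}s^{-j}$ for $j=0,1,2$.

**(b)** $\sigma W>0>\sigma\partial_sW$ if $i<n$ and $|x_i|>1$. The same holds if $i=n$ and $|x|\ge1+R\sqrt s$, provided $R=R(n)$ is large.

**(c)** Let $|\omega|=1$ and $m(\omega)\ne0$, and put $\lambda(r,s)=\partial_s\log|W(r\omega,s)|$. As $r\to\infty$, uniformly for $0\le s\le1$,
$$\lambda=-\kappa r^{-2}+O(r^{-3}),\qquad\partial_r\lambda=2\kappa r^{-3}+O(r^{-4}).$$
The constants and the threshold for $r$ depend only on $n$ and $|m(\omega)|$.

**(d)** For $|\omega|=1$ and $t>0$, the function $r\mapsto V(r\omega,t)$ is real analytic on $(1,\infty)$.

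*Proof.* Let $B=\tau^{-1}LG$, extended by zero to $\tau\le0$. It is smooth away from the origin of $\Sigma\times\mathbb R$, and $B(ax,a^2\tau)=a^{-k-3}B(x,\tau)$ for $a>0$. We have
$$E(x,s)=\frac1\pi\int_0^\infty\sqrt u\,B(x,s+u)\,du,\qquad 
\partial_sE(x,s)=-\frac1{2\pi}\int_0^\infty B(x,s+u)\frac{du}{\sqrt u}. \tag{11}$$
Thus $E$ is smooth on $\{s\ge0\}$ away from the origin, and $E(ax,a^2s)=a^{-k}E(x,s)$. Scaling to the compact set $\{|x|^2+s=1,\ s\ge0\}$ gives
$$|\nabla_x^q\partial_s^jE(x,s)|\le C_{n,q,j}\,(|x|^2+s)^{-(k+q+2j)/2}. \tag{12}$$

For $i<n$ we have $B=x_iG/(2\tau^2)$. At $s=0$, the substitution $u=|x|^2/(4v)$ turns (11) into two Euler integrals, and gives
$$E(x,0)=c_nm(x),\qquad\partial_sE(x,0)=-\kappa\,c_n\frac{m(x)}{|x|^2},\qquad c_n=\pi^{-\frac{n+1}2}\int_0^\infty v^{\frac n2-1}e^{-v}dv. \tag{13}$$
The kernel $E$ for $i=n$ is minus the divergence of the vector of kernels for $i<n$. On $\Sigma$ we have $-\operatorname{div}(x|x|^{-a})=(a-n+1)|x|^{-a}$. Taking $a=n$ and $a=n+2$ proves (13) for $i=n$, with $\kappa=3n$.

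(a) This follows from (12) and (13).

(b) For $i<n$, $B$ has the sign of $x_i$, so the claim follows from (11). For $i=n$, (13) and continuity give $E>0>\partial_sE$ when $|x|=1$ and $0\le s\le R^{-2}$, for $R$ large. By scaling, this holds whenever $x\ne0$ and $|x|\ge R\sqrt s$. Now convolve with $\psi$.

(c) Let $q,j\in\{0,1\}$, $r\ge2$ and $0\le s\le1$. By (12) and the mean value theorem,
$$\partial_r^q\partial_s^jW(r\omega,s)=\|\psi\|_1\bigl[\partial_r^q\partial_s^jE(r\omega,0)+O(r^{-k-q-2j-1})\bigr].$$
Use (13). Up to the common factor $c_nm(\omega)\|\psi\|_1$ and relative errors $O(1/r)$, the functions $W,W_r,W_s,W_{rs}$ equal
$$r^{-k},\qquad-kr^{-k-1},\qquad-\kappa r^{-k-2},\qquad(k+2)\kappa r^{-k-3}.$$
Insert these into $\lambda=W_s/W$ and $\partial_r\lambda=(WW_{rs}-W_rW_s)/W^2$.

(d) If $r$ is complex, $|\operatorname{Im}r|<\operatorname{Re}r-1$ and $|z|\le1$, then
$$\operatorname{Re}\sum_j(r\omega_j-z_j)^2\ge(\operatorname{Re}r-1)^2-(\operatorname{Im}r)^2>0 .$$
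In this sector $B(r\omega-z,\tau)$ is holomorphic in $r$ and is bounded by $C(1+\tau)^{-2}$, locally uniformly in $r$. So (7) and the second integral in (6) define holomorphic functions of $r$. ∎

## 4. Weighted half-derivatives

In this section $W$ is any function of one variable. We put
$$K(s)=\frac{W(s)}{\sqrt s},\qquad V_W(t)=\int_0^t\phi'(t-s)K(s)\,ds .$$
The weight $W\equiv1$ gives $T_0$. Call $W$ *admissible* on $[0,T]$ if it is $C^1$, positive and nonincreasing there.

**Lemma 3 (signs).** Let $W$ be admissible on $[0,T]$.

**(a)** Let $0<t\le T$. If $\phi$ is nondecreasing on $[0,t]$ and $\phi(t)>0$, then $V_W(t)>0$. If $t\ge1$ and $\phi\not\equiv0$, then $V_W(t)<0$.

Assume now that $T=1$, that (T2) holds, and that $\phi$ is log-concave on $(0,1)$.

**(b)** There is $t_W\in(t_1,1)$ such that $V_W>0$ on $(0,t_W)$ and $V_W<0$ on $(t_W,1]$. For some $c>0$, we have $V_W(t)\ge c(t_W-t)$ on $[t_1,t_W]$.

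**(c)** If $\widetilde W$ is also admissible and $W/\widetilde W$ is strictly decreasing, then $t_W<t_{\widetilde W}$.

*Proof.* Since $K'<0$, integration by parts gives
$$V_W(t)=\phi(t)K(T)+\int_0^T\bigl(\phi(t)-\phi(t-s)\bigr)|K'(s)|\,ds\qquad(0<t\le T). \tag{14}$$
This proves (a).

(b) By log-concavity, $\theta_s(t)=\phi(t-s)/\phi(t)$ is nondecreasing in $t\in(0,1)$ for each $s>0$. Its integral $\Lambda(t)=\int_0^1\theta_s(t)\,ds=\phi(t)^{-1}\int_0^t\phi$ is $C^1$, and
$$\Lambda'(t)=\frac1{\phi(t)}\int_0^t\phi(s)\bigl[(\log\phi)'(s)-(\log\phi)'(t)\bigr]ds>0 .$$
The inequality is strict because $\phi(0)=0$ prevents $\log\phi$ from being affine on $(0,t)$. Since $|K'|\ge W(1)/2$ on $(0,1]$, (14) gives, for $0<t<t'<1$,
$$\frac{V_W(t)}{\phi(t)}-\frac{V_W(t')}{\phi(t')}=\int_0^1\bigl(\theta_s(t')-\theta_s(t)\bigr)|K'(s)|\,ds\ge\frac{W(1)}2\bigl(\Lambda(t')-\Lambda(t)\bigr)>0 .$$
By (a), $V_W(t_1)>0>V_W(1)$. This gives the zero $t_W$ and the signs. Taking $t'=t_W$ gives the lower bound, since $\phi$ and $\Lambda'$ have positive minima on $[t_1,t_W]$.

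(c) Let $t=t_{\widetilde W}$ and $q=W/\widetilde W$. Since $V_{\widetilde W}(t)=0$,
$$V_W(t)=\int_0^t\phi'(t-s)\,\bigl[q(s)-q(t-t_1)\bigr]\frac{\widetilde W(s)}{\sqrt s}\,ds .$$
The first two factors have opposite signs for $s\ne t-t_1$. Hence $V_W(t)<0$, and (b) gives $t_W<t$. ∎

The next lemma adapts the classical Hardy–Littlewood estimate for fractional integrals [HL]. All of its assertions come from one identity.

**Lemma 4 (increments).** Assume (T2). Let $W\in C^2([0,\infty))$ satisfy $|W^{(j)}(s)|\le Ms^{-j}$ for $j=0,1,2$. Let $t\ge t_1$ and $0<|h|\le t_1/2$, and put $\delta_h=V_W(t+h)-V_W(t)$. With $C$ depending only on $\phi$ and $\beta$:

**(a)** $|\delta_h|\le CM\mu(h)$.

**(b)** If $\beta>1/2$, then $V_W'(t)$ exists and $|\delta_h-hV_W'(t)|\le CM|h|^{\beta+1/2}$.

**(c)** If $\beta<1/2$ and (2) holds at $t$, then $|h|^{-\beta-1/2}\delta_h\to c_0W(0)I_\pm$ as $h\to0^\pm$. The constants $I_+<0<I_-$ depend only on $\beta$.

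*Proof.* We have $|K^{(j)}(s)|\le CMs^{-j-1/2}$ for $j\le2$. Extend $K$ and $g=\phi'-\phi'(0)$ from $(0,\infty)$ to $\mathbb R$ by zero. Then $d(s)=g(t-s)-g(t)$ satisfies $|d(s)|\le C\min\{|s|^\beta,1\}$ on $\mathbb R$.

Now $V_W(t)=\phi'(0)\int_0^tK+(g*K)(t)$, and $\int_{\mathbb R}[K(s+h)-K(s)]\,ds=0$. Therefore
$$\delta_h=\phi'(0)\int_t^{t+h}K+\int_{\mathbb R}d(s)\,[K(s+h)-K(s)]\,ds. \tag{15}$$
The first term is $h\phi'(0)K(t)+O(Mh^2)$. In the last integral, the range $s\le2|h|$ contributes $O(M|h|^{\beta+1/2})$.

(a) The range $s>2|h|$ contributes at most
$$CM|h|\int_{2|h|}^\infty\min\{s^\beta,1\}\,s^{-3/2}ds\le CM\mu(h).$$

(b) The contribution of that range differs from $h\int_0^\infty d(s)K'(s)\,ds$ by at most
$$CMh^2\int_{2|h|}^\infty s^{\beta-5/2}ds+CM|h|\int_0^{2|h|}s^{\beta-3/2}ds\le CM|h|^{\beta+1/2}.$$

(c) Substitute $s=|h|u$ in (15) and divide by $|h|^{\beta+1/2}$. Pointwise for $u\ne0$,
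$$|h|^{-\beta}d(|h|u)\to c_0\operatorname{sgn}(u)|u|^\beta,\qquad|h|^{1/2}K(|h|u)\to W(0)\,u_+^{-1/2}.$$
The integrand vanishes for $u<-1$. It is bounded by $CM(|u\pm1|^{-1/2}+|u|^{-1/2})$ on $[-1,2]$, and by $CMu^{\beta-3/2}$ for $u>2$. Dominated convergence gives the limit, with
$$I_\pm=\int_{\mathbb R}\operatorname{sgn}(u)|u|^\beta\bigl[(u\pm1)_+^{-1/2}-u_+^{-1/2}\bigr]du .$$
The integrand of $I_+$ is negative on $(-1,0)$ and on $(0,\infty)$. In $I_-$, truncate at $u=A$ and shift the variable in the first term. The leftover term is $O(A^{\beta-1/2})$, which tends to zero. Hence
$$I_-=\int_0^\infty\bigl[(1+u)^\beta-u^\beta\bigr]u^{-1/2}du>0.\qquad∎$$

## 5. Proof of the theorem

By (6), $\sigma V(x,\cdot)=V_{\sigma W(x,\cdot)}$. Let $x\in\Omega$. By Lemma 2(b), the weight $\sigma W(x,\cdot)$ is admissible and strictly decreasing on $[0,1]$, and on every $[0,T]$ if $i<n$.

Suppose $m(\omega)\ne0$. Integrating $\lambda$ in Lemma 2(c) gives $W(r\omega,s)/W(r\omega,0)=1-\kappa sr^{-2}+O(r^{-3})$. Hence, uniformly for $0<t\le1$,
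$$\frac{V(r\omega,t)}{W(r\omega,0)}=T_0(t)-\kappa\,T_1(t)\,r^{-2}+O(r^{-3}). \tag{16}$$
On this interval $T_1(t)=\frac12\int_0^1\phi(t-s)s^{-1/2}ds$. So $T_1$ is Lipschitz, and it is positive under (T2).

**Proof of (A).** If $\phi\equiv0$, then $w=0$. Otherwise, in each of the stated cases, Lemma 2(b) shows that $\sigma W(x,\cdot)$ is admissible on $[0,t]$. Lemma 3(a) gives $V(x,t)\ne0$, and the Criterion applies.

**Proof of (B).** Put $\omega=x/|x|$, and fix $t\in[t_1,1]$. Since $T_1(t)>0$, (16) shows that $r\mapsto V(r\omega,t)$ is not identically zero. By Lemma 2(d), $V(\cdot,t)$ cannot vanish on a whole neighborhood of $x$.

It follows that the relatively open sets
$$A_\pm=\{t\in[t_1,1]:\ \pm\sigma V\ge0\text{ on a neighborhood of }(x,t)\}$$
are disjoint. By Lemma 3(a), $t_1\in A_+$ and $1\in A_-$. Since $[t_1,1]$ is connected, some $t^*\in(t_1,1)$ lies in neither set. By the Criterion, $t^*$ is a separation time.

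**Proof of (C).** The Criterion gives $V(x,t^*)=0$. Apply Lemma 4. By Lemma 2(a), we may take $M=C(|x|-1)^{-k}$, and $W(0)=c_n(m*\psi)(x)$. The constants are $C_\pm=c_n|I_\pm|$.

**Proof of (D).** Lemma 3(a) and (b) give the signs, and the Criterion gives uniqueness. Lemma 3(c) with $\widetilde W\equiv1$ gives $t^*(x)<t_\infty$.

**Proof of (E).** By Lemma 2(c), we can choose $r_0$ so that $r\omega\in\Omega$ and $\partial_r\lambda>0$ for $r\ge r_0$ and $0\le s\le1$. If $r_0\le r<r'$, the quotient $W(r\omega,s)/W(r'\omega,s)$ has logarithmic derivative $\lambda(r,s)-\lambda(r',s)<0$. Lemma 3(c) gives $t^*(r\omega)<t^*(r'\omega)$.

Evaluating (16) at $t^*=t^*(r\omega)$ gives
$$T_0(t^*)=\kappa\,T_1(t^*)\,r^{-2}+O(r^{-3}). \tag{17}$$
By Lemma 3(b) with $W\equiv1$, we have $T_0(t)\ge c(t_\infty-t)$ on $[t_1,t_\infty]$. Hence $h=t^*-t_\infty$ is $O(r^{-2})$.

If $\beta>1/2$, Lemma 4(b) gives $T_0(t^*)=T_0'(t_\infty)h+O(r^{-1-2\beta})$. The same lower bound gives $T_0'(t_\infty)\le-c$. Finally, $T_1(t^*)=T_1(t_\infty)+O(r^{-2})$. Inserting these into (17) proves the expansion. For $i=n$ we have $m(\omega)=1$, so no constant depends on $\omega$.

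**Proof of (F).** Here $H_sf=-DH_s\psi$. For $t>1$, the first formula in (6) therefore becomes
$$V(x,t)=\int_0^1\!\!\int_\Sigma J(x-z,t-\tau)\,\psi(z)\phi(\tau)\,dz\,d\tau,\qquad J(x,s)=\frac{DG(x,s)}{2\sqrt\pi\,s^{3/2}}. \tag{18}$$
By (3), $DG(x,s)=\frac1{2\sqrt\pi}\int_0^\infty[G(x,s)-G(x,s+a)]\,a^{-3/2}da$. Put $a=su$ and factor out $G(x,s)$. This gives
$$J(x,s)=\frac{G(x,s)}{4\pi s^2}\,\Theta\!\left(\frac{|x|^2}{4s}\right),\qquad 
\Theta(\zeta)=\int_0^\infty\Bigl[1-(1+u)^{-\frac{n-1}2}e^{\zeta u/(1+u)}\Bigr]\frac{du}{u^{3/2}} .$$
From the integrand, $\Theta$ is smooth, $\Theta(0)>0$, and $\Theta'(\zeta)\le\Theta'(0)<0$ for $\zeta\ge0$. So $\Theta$ has exactly one positive zero, which is simple. Call it $1/(4\tau_0)$.

We obtain three facts about $J$:

- $J(x,s)$ has the sign of $s-\tau_0|x|^2$.
- $J(ax,a^2s)=a^{-n-3}J(x,s)$ for $a>0$.
- For $|\omega|=1$, we have $\partial_sJ(\omega,\tau_0)=b$ and $\omega\cdot\nabla J(\omega,\tau_0)=-2\tau_0b$, where $b=b(n)>0$.

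Let $x=r\omega$, with $r$ so large that $t_-=\tau_0(r-1)^2$ exceeds $1$. Put $t_+=1+\tau_0(r+1)^2$. By (18) and the first fact, $V(x,\cdot)$ is negative on $(1,t_-]$ and positive on $[t_+,\infty)$.

For $t\in[t_-,t_+]$, $|z|\le1$ and $0\le\tau\le1$,
$$\Bigl(\frac{x-z}r,\frac{t-\tau}{r^2}\Bigr)=(\omega,\tau_0)+O(1/r).$$
Differentiate (18) and use the other two facts. On $[t_-,t_+]$, with constants depending only on $n$,
$$\partial_tV=\|\psi\|_1\|\phi\|_1\,r^{-n-5}\bigl(b+O(1/r)\bigr),\qquad 
\partial_rV=-\|\psi\|_1\|\phi\|_1\,r^{-n-4}\bigl(2\tau_0b+O(1/r)\bigr).$$
Enlarge $R(n)$ so that, for $r\ge1+R$, we have $t_->1$ and each error is at most half of its main term.

The first formula shows that $V(x,\cdot)$ has exactly one zero $\tilde t$ in $(1,\infty)$. It also gives the stated signs and the two-sided linear bound. The Criterion shows that $\tilde t$ is a separation time. Since $t_-<\tilde t<t_+$, we have $\tilde t=\tau_0r^2+O(r)$. Finally, the implicit function theorem gives $d\tilde t/dr=-\partial_rV/\partial_tV>0$. ∎
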